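\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coh}{coh}
\newcommand{\ac}{\mathcal A}\newcommand{\bc}{\mathcal B}
\newcommand{\dc}{\mathcal D}\newcommand{\fc}{\mathcal F}
\newcommand{\mc}{\mathcal M}\newcommand{\oc}{\mathcal O}
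\newcommand{\pc}{\mathcal P}\newcommand{\tc}{\mathcal T}
\newcommand{\uc}{\mathcal U}\newcommand{\xc}{\mathcal X}
\newcommand{\yc}{\mathcal Y}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title{Higher torsion radicals, $\tau_d$-tilting pairs and silting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
August, Haugland, Jacobsen, Kvamme, Palu and Treffinger embed the functorially finite $d$-torsion classes of a $d$-cluster tilting subcategory into the maximal $\tau_d$-rigid pairs and into the $(d+1)$-term silting complexes. We determine the images of these maps, and we extend the maps to bijections between finitely generated $d$-torsion radicals, $\tau_d$-tilting pairs and all inner acyclic $(d+1)$-term silting complexes with zeroth cohomology in the subcategory. For $d=1$ these are the bijections of Adachi, Iyama and Reiten. We also show that the classical criterion by the number of summands fails: for every large $d$ there is a maximal $\tau_d$-rigid pair, with as many summands as the algebra has simple modules, whose complex is not silting.
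\end{abstract}

\maketitle

\section{Introduction}

A basic theorem of $\tau$-tilting theory \cite{AIR} identifies the functorially finite torsion classes, the support $\tau$-tilting pairs and the $2$-term silting complexes of a finite-dimensional algebra $A$. This paper proves a version of the theorem in which $\md A$ is replaced by an arbitrary $d$-cluster tilting subcategory $\mc\subseteq\md A$.

\subsection*{Motivation and background}
J{\o}rgensen introduced $d$-torsion classes \cite{J}, and Jacobsen and J{\o}rgensen introduced maximal $\tau_d$-rigid pairs \cite{JJ}. The two notions were connected in \cite[Theorems 1.1--1.3]{AHJKPT} by an injective map
\[
\phi_d\colon\begin{Bmatrix}\text{functorially finite}\\ d\text{-torsion classes in }\mc\end{Bmatrix}\longrightarrow
\begin{Bmatrix}\text{basic maximal $\tau_d$-rigid pairs}\\ \text{in $\mc$ with $|A|$ summands}\end{Bmatrix},\qquad \uc\mapsto(M_\uc,P_\uc).
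\]
Here $M_\uc$ is the basic $\Ext^d$-projective generator of $\uc$, and $P_\uc$ is the largest basic projective module with $\Hom_A(P_\uc,\uc)=0$. For a pair $(M,P)$, let $X_{(M,P)}$ be the sum of $P[d]$ and the first $d+1$ terms of the minimal projective resolution of $M$. The same paper shows that $M_\uc$ is $d$-tilting modulo its annihilator and that $X_{(M_\uc,P_\uc)}$ is silting. It does not describe the image of $\phi_d$, and it gives examples of silting complexes $X_{(M,P)}$ that come from no $d$-torsion class.

Gupta \cite{G} and Zhou \cite{Z} classify all $(d+1)$-term silting complexes by torsion pairs in a category of complexes, and Gupta relates these to $d$-torsion classes. Mart\'inez and Mendoza \cite{MM} study silting complexes induced by modules, and their relation to tilting over quotient algebras. For homogeneous linear Nakayama algebras, Rundsveen and Vaso \cite{RV} prove that every maximal $\tau_d$-rigid pair with $|A|$ summands gives a silting complex. We give a classification for every $\mc$ in terms of modules, and show that this last result does not extend to all algebras.

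\subsection*{Main results}
The following notions are central.

\begin{definition}\label{def}
\begin{enumerate}
\item A \emph{$d$-torsion radical} on $\mc$ is a choice of a submodule $tN\subseteq N$ for each $N\in\mc$ such that
\[
\Ext^i_A(tN,N'/tN')=0\qquad\text{for all $N,N'\in\mc$ and $0\le i\le d-1$.}
\]
It is \emph{finitely generated} if $t\mc\subseteq\Fac(tG)$ for some $G\in\mc$.
\item A $\tau_d$-rigid pair $(M,P)$ in $\mc$ is a \emph{$\tau_d$-tilting pair} if $|M|+|P|=|A|$ and $M$ is a $d$-tilting module over $A/\Ann M$.
\end{enumerate}
\end{definition}

The first notion is suggested by \cite[Theorem 3.3]{AHJKPT}. The difference is that we do not ask for $tN\in\mc$, which makes the notion self-dual. If $\mc$ has an additive generator, then every $d$-torsion radical is finitely generated. We caution that terms similar to the second have other meanings in the literature. Write $\tr_MN$ for the sum of the images of all morphisms $M\to N$.

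\begin{theorem}\label{A}
There are bijections between:
\begin{enumerate}
\item finitely generated $d$-torsion radicals on $\mc$;
\item basic $\tau_d$-tilting pairs in $\mc$;
\item basic inner acyclic $(d+1)$-term silting complexes $X$ with $H^0(X)\in\mc$.
\end{enumerate}
The pair $(M,P)$ corresponds to the radical $\tr_M$ and to the complex $X_{(M,P)}$. Every $\tau_d$-tilting pair is a maximal $\tau_d$-rigid pair.
\end{theorem}

\begin{theorem}\label{B}
The $d$-torsion classes in $\mc$ correspond to the $d$-torsion radicals with $t\mc\subseteq\mc$, and $\phi_d$ is the restriction of the bijection in Theorem \ref{A}. For a basic $\tau_d$-rigid pair $(M,P)$ in $\mc$, the following are equivalent:
\begin{enumerate}
\item $(M,P)$ is in the image of $\phi_d$;
\item $(M,P)$ is $\tau_d$-tilting and $\tr_MN\in\mc$ for all $N\in\mc$;
\item $(M,P)$ is $\tau_d$-tilting and $\Fac M\cap\mc$ is closed under $d$-quotients.
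\end{enumerate}
\end{theorem}

Both results rest on a classification of all $d$-torsion radicals, finitely generated or not, by t-structures; see Theorem \ref{tstr}. This is a higher form of tilting at a torsion pair \cite{HRS}; compare also \cite{J}.

For $d=1$, the tilting condition in Definition \ref{def} follows from the number of summands. One would like this to hold in general, at least for maximal pairs, so that Theorem \ref{A} would cover the whole codomain of $\phi_d$. It does not.

\begin{theorem}\label{C}
For every sufficiently large $d$ there are a self-injective $\CC$-algebra $A$, a $d$-cluster tilting subcategory $\mc\subseteq\md A$ with an additive generator, and a maximal $\tau_d$-rigid pair $(M,P)$ in $\mc$ with $|A|$ summands, such that $X_{(M,P)}$ is not silting and $M$ is not $d$-tilting over $A/\Ann M$.
\end{theorem}

The starting point is Krah's non-full exceptional sequence of maximal length \cite{Kr}. Kalck \cite{Ka} deduced from it a non-silting presilting complex with $|A|$ summands, and Chang and Tang \cite{CT} deduced a module with the corresponding property. Those constructions do not provide a $d$-cluster tilting subcategory containing the example, and producing one is the main work in our proof.

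\subsection*{Structure of the paper}
Section \ref{s2} collects background. Section \ref{s3} relates $d$-torsion radicals to $d$-torsion classes and t-structures. Theorems \ref{A} and \ref{B} are proved in Section \ref{s4}, and Theorem \ref{C} in Section \ref{s5}.

\subsection*{Conventions and notation}
Algebras are finite-dimensional over a field, and modules are finitely generated right modules. We write $D$ for the duality over the field, $\nu$ for the derived Nakayama functor, and $|X|$ for the number of non-isomorphic indecomposable summands of $X$. Complexes are graded cohomologically. We put $\dc=D^b(\md A)$, and define $\dc^{\le i}$, $\dc^{\ge i}$, $\dc^{[i,j]}$ by vanishing of cohomology. The class $\ac*\bc$ consists of the objects $Z$ with a triangle $Z'\to Z\to Z''$, where $Z'\in\ac$ and $Z''\in\bc$. A t-structure is written as a pair $(\xc,\yc)$ of summand-closed subcategories with $\xc[1]\subseteq\xc$, $\Hom(\xc,\yc)=0$ and $\dc=\xc*\yc$.

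\section{Background and preliminaries}\label{s2}

\subsection{Higher homological algebra}
Fix a $d$-cluster tilting subcategory $\mc\subseteq\md A$. Thus $\mc$ is functorially finite and equals both its left and its right orthogonal with respect to $\Ext^1_A,\dots,\Ext^{d-1}_A$. Every module $F$ has an exact sequence $0\to F\to V_1\to\dots\to V_d\to0$ with $V_i\in\mc$. For $U\in\mc$, dimension shifting gives
\begin{equation}\label{cores}
\Ext^{i}_A(U,F)\cong\text{the cohomology of $\Hom_A(U,V_\bullet)$ at $V_{i+1}$}\qquad(0\le i\le d-1).
\end{equation}
A summand-closed additive subcategory $\uc\subseteq\mc$ is a \emph{$d$-torsion class} if each $N\in\mc$ has an exact sequence $0\to U_N\to N\to V_1\to\dots\to V_d\to0$ in $\mc$ with $U_N\in\uc$, such that $0\to\Hom_A(U,V_1)\to\dots\to\Hom_A(U,V_d)\to0$ is exact for all $U\in\uc$. A subcategory is \emph{closed under $d$-quotients} if it contains the terms of the minimal $d$-cokernel of every morphism of $\mc$ whose target it contains. This holds for $d$-torsion classes \cite[Theorem 2.6]{AHJKPT}.

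A pair $(M,P)$ with $M\in\mc$ and $P\in\proj A$ is \emph{$\tau_d$-rigid} if $\Hom_A(M,\tau_dM)=0=\Hom_A(P,M)$, where $\tau_d=\tau\Omega^{d-1}$. It is \emph{maximal} if moreover:
\begin{enumerate}
\item[(M1)] each $N\in\mc$ with $\Hom_A(M,\tau_dN)=\Hom_A(N,\tau_dM)=\Hom_A(P,N)=0$ is in $\add M$;
\item[(M2)] each projective $Q$ with $\Hom_A(Q,M)=0$ is in $\add P$.
\end{enumerate}
A $B$-module $M$ is \emph{$d$-tilting} if it has projective dimension at most $d$, satisfies $\Ext_B^{>0}(M,M)=0$, and admits an exact sequence $0\to B\to M^0\to\dots\to M^d\to0$ with $M^j\in\add M$. Given the first two conditions, the third holds if and only if $M$ generates $K^b(\proj B)$ as a thick subcategory.

\subsection{Silting theory}
A complex $X\in K^b(\proj A)$ is \emph{presilting} if $\Hom(X,X[i])=0$ for $i>0$, and \emph{silting} if it also generates $K^b(\proj A)$ as a thick subcategory. We use the following facts about a silting complex $X$; see \cite{AI,KY}.
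\begin{enumerate}
\item[(S1)] We have $|X|=|A|$, and there is a bounded t-structure on $\dc$ given by
\[
\xc_X=\{Z\mid\Hom(X,Z[i])=0\text{ for }i>0\},\qquad \yc_X=\{Z\mid\Hom(X,Z[i])=0\text{ for }i\le0\}.
\]
Each perfect object of $\xc_X$ lies in $\add X*\add X[1]*\dots*\add X[l]$ for some $l$.
\item[(S2)] A perfect complex $C$ with $\Hom(X,C[i])=0=\Hom(C,X[i])$ for $i>0$ lies in $\add X$. Hence $\add X$ consists of the perfect $C\in\xc_X$ with $\Hom(C,\xc_X[1])=0$.
\end{enumerate}
A \emph{$(d+1)$-term complex} is a complex of projectives in degrees $-d,\dots,0$. It is \emph{inner acyclic} if its cohomology lies in degrees $-d$ and $0$. Up to homotopy, the inner acyclic ones are exactly the $X_{(M,P)}$ with $M\in\md A$ and $P\in\proj A$, and $|X_{(M,P)}|=|M|+|P|$. The next lemma is essentially known \cite{MM,AHJKPT}.

\begin{lemma}\label{hom}
Let $X=X_{(M,P)}$, let $Z$ be a $(d+1)$-term complex, and let $N\in\md A$.
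\begin{enumerate}
\item $\Hom(X,N[i])$ is $\Ext^i_A(M,N)$ for $0\le i<d$, is $D\Hom_A(N,\tau_dM\oplus\nu P)$ for $i=d$, and is zero otherwise.
\item $Z$ is inner acyclic with $H^0(Z)\in\mc$ if and only if $\Hom(Z,\mc[i])=0$ for $0<i<d$.
\item $\Hom(Z,X[i])\cong\Hom(Z,M[i])$ for $i>0$.
\end{enumerate}
In particular, for $M\in\mc$, the complex $X$ is presilting if and only if $(M,P)$ is $\tau_d$-rigid.
\end{lemma}

\begin{proof}
In (1), only $i=d$ needs comment. There we use $D\Hom(X,N[d])\cong\Hom(N,\nu X[-d])$ and $H^{-d}(\nu X)=\tau_dM\oplus\nu P$. Part (2) follows from (1), since $DA\in\mc$ and $\Hom(Z,DA[i])\cong DH^{-i}(Z)$. For (3), apply $\Hom(Z,-)$ to the triangle $H^{-d}(X)[d]\to X\to M$.
\end{proof}

\subsection{Approximations}\label{approx}
Let $Z\in\dc$ have projective resolution $Q$ and injective resolution $I$. The map $Z\to\operatorname{Coker}(Q^{-1}\to Q^0)$ is a left $\md A$-approximation, and $\operatorname{Ker}(I^0\to I^1)\to Z$ is a right one. The map from $Z$ to the brutal truncation of $Q$ in degrees $\le-d$ is a left $\dc^{\le-d}$-approximation.

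We also use two standard facts. If $\ac$ and $\bc$ are covariantly finite in $\dc$, then so is $\ac*\bc$ \cite{Ch}. If $\xc$ is extension-closed, then the cone $C$ of a minimal left $\xc$-approximation satisfies $\Hom(C,\xc[1])=0$; this is Wakamatsu's lemma, see \cite{IY}.

\section{From $d$-torsion radicals to t-structures}\label{s3}

For a $d$-torsion radical $t$, put $fN=N/tN$, $\tc=\add t\mc$ and $\fc=\add f\mc$. Since $\Hom_A(\tc,\fc)=0$, the radical $t$ is an additive subfunctor of the inclusion $\mc\to\md A$.

\begin{lemma}\label{fg}
A $d$-torsion radical is finitely generated if and only if $\tc$ is covariantly finite in $\md A$.
\end{lemma}

\begin{proof}
If $A\to T$ is a left $\tc$-approximation, then $\tc\subseteq\Fac T$, and $T$ is a summand of some $tG$.

Conversely, assume $\tc\subseteq\Fac tG$ and let $Z\in\md A$. There is a left $(\Fac tG)$-approximation $Z\to Z'$, obtained by pushing out a projective cover $Q\to Z$ along a left $(\add tG)$-approximation of $Q$. Let $Z'\to N$ be a left $\mc$-approximation. Its image lies in $tN$, as $\Hom_A(tG,fN)=0$. Any map $Z\to tN'$ factors through $Z'$. The resulting map $Z'\to N'$ factors through a map $N\to N'$, and this sends $tN$ to $tN'$. Thus $Z\to tN$ is a left $\tc$-approximation.
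\end{proof}

The next result reformulates \cite[Theorem 3.3]{AHJKPT}.

\begin{proposition}\label{classes}
Sending $t$ to $t\mc$ is a bijection from the $d$-torsion radicals with $t\mc\subseteq\mc$ to the $d$-torsion classes in $\mc$. The class is functorially finite if and only if $t$ is finitely generated.
\end{proposition}

\begin{proof}
Let $\uc$ be a $d$-torsion class. By \eqref{cores}, we have $\Ext_A^i(\uc,N/U_N)=0$ for $0\le i<d$. So $U_N$ is the largest submodule of $N$ in $\uc$, and $tN=U_N$ defines a $d$-torsion radical with $t\mc=\uc$.

Conversely, suppose $t\mc\subseteq\mc$. Then $t\mc=\{N\in\mc\mid tN=N\}$, which is closed under sums and summands. Applying \eqref{cores} to $F=fN$ shows that it is a $d$-torsion class with $U_N=tN$. It is contravariantly finite, so Lemma \ref{fg} gives the last claim.
\end{proof}

The following is an analogue of \cite[Theorem 3.1]{IY}; compare \cite[Theorem 1.4]{AHJKPT}.

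\begin{lemma}\label{filt}
We have $\dc^{[1-d,0]}=\mc*\mc[1]*\dots*\mc[d-1]$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $Z_0\in\dc^{[1-d,0]}$. By Section \ref{approx}, $\mc$ is contravariantly finite in $\dc$. For $0\le j\le d-2$, choose triangles $Z_{j+1}\to N_j\to Z_j$ in which $N_j\to Z_j$ is a right $\mc$-approximation.

Since $A\in\mc$, these approximations are surjective on $H^0$. By induction, $Z_j\in\dc^{[j+1-d,0]}$. The long exact sequences for $\Hom(\mc,-)$ show, again by induction, that $\Hom(\mc,Z_j[i])=0$ for $1\le i\le j$. Hence $Z_{d-1}$ is a module in $\mc$. It remains to note that $Z_j\in\mc*Z_{j+1}[1]$.
\end{proof}

\begin{theorem}\label{tstr}
There is a bijection $t\mapsto(\xc_t,\yc_t)$ from the $d$-torsion radicals on $\mc$ to the t-structures $(\xc,\yc)$ on $\dc$ satisfying
\begin{equation}\label{adapted}
\dc^{\le-d}\subseteq\xc\subseteq\dc^{\le0}\qquad\text{and}\qquad\mc\subseteq\xc*\yc[1-d].
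\end{equation}
The truncation triangle of $N\in\mc$ is $tN\to N\to fN$, and
\begin{equation}\label{aisle}
\xc_t=\dc^{\le-d}*\tc*\tc[1]*\dots*\tc[d-1].
\end{equation}
\end{theorem}

\begin{proof}
Let $t$ be a $d$-torsion radical. Then $\mc\subseteq\tc*\fc$. For $0\le i<j$ we have $\Hom(\tc[j],\fc[i+1])=0$. So the objects of $\fc[i]*\tc[j]$ are direct sums and lie in $\tc[j]*\fc[i]$. Using this to reorder the factors in Lemma \ref{filt}, we obtain
\begin{equation}\label{dec}
\dc=\bigl(\dc^{\le-d}*\tc*\dots*\tc[d-1]\bigr)*\bigl(\fc*\dots*\fc[d-1]*\dc^{\ge1}\bigr).
\end{equation}
Let $\yc_t$ be the right $\Hom$-orthogonal of $\dc^{\le-d}$ and all $\tc[j]$ with $j\ge0$. Let $\xc_t$ be the left $\Hom$-orthogonal of $\yc_t$. Then $\xc_t[1]\subseteq\xc_t$. The class $\yc_t$ contains $\dc^{\ge1}$, and by Definition \ref{def} it contains $\fc[i]$ for all $i\le d-1$. Thus the first bracket in \eqref{dec} lies in $\xc_t$ and the second in $\yc_t$. So $(\xc_t,\yc_t)$ is a t-structure, and it satisfies \eqref{adapted}. Uniqueness of truncation triangles gives \eqref{aisle} and the truncation of $N\in\mc$. In particular, the t-structure determines $t$.

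Now let $(\xc,\yc)$ satisfy \eqref{adapted}, so that $\dc^{\ge1}\subseteq\yc\subseteq\dc^{\ge1-d}$. For $N\in\mc$, the truncation triangle $N'\to N\to N''$ has $N'\in\dc^{\le0}$ and $N''\in\yc[1-d]\subseteq\dc^{\ge0}$. By the long exact cohomology sequence, it is a short exact sequence of modules. Setting $tN=N'$ defines a $d$-torsion radical, because $\Hom(\xc,\yc[1-d+i])=0$ for $i\le d-1$. For this radical, the two brackets in \eqref{dec} lie in $\xc$ and $\yc$ respectively. Hence $(\xc,\yc)$ and $(\xc_t,\yc_t)$ have the same truncation triangles, and so they coincide.
\end{proof}

\section{From $d$-torsion radicals to silting complexes and $\tau_d$-tilting pairs}\label{s4}

\subsection{Silting complexes}

\begin{theorem}\label{silt}
The rule $\xc_t=\xc_X$ defines a bijection between the finitely generated $d$-torsion radicals $t$ on $\mc$ and the basic silting complexes $X=X_{(M,P)}$ with $M\in\mc$. Under this bijection, $t=\tr_M$.
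\end{theorem}

\begin{proof}
Let $X=X_{(M,P)}$ be silting with $M\in\mc$. Since $X$ is a $(d+1)$-term complex, we have $\dc^{\le-d}\subseteq\xc_X$ and $\dc^{\ge1}\subseteq\yc_X$. Let $N'\to N\to N''$ be the truncation triangle of $N\in\mc$. For $0<i<d$ we have $\Hom(X,N''[i])\cong\Hom(X,N[i])=0$, so $N''\in\yc_X[1-d]$. Thus \eqref{adapted} holds, and $\xc_X=\xc_t$ for a unique radical $t$.

The cone of a right $(\add X)$-approximation of $tN$ lies in $\xc_X[1]\subseteq\dc^{\le-1}$, so $tN\in\Fac M$. Moreover $\Hom_A(M,fN)=\Hom(X,fN)=0$. Hence $t=\tr_M$, which is finitely generated with $G=M$. By (S2), the class $\xc_X$ determines $\add X$.

Conversely, let $t$ be finitely generated. By Lemma \ref{fg}, Section \ref{approx} and \eqref{aisle}, the class $\xc_t$ is covariantly finite in $\dc$. Put $C_0=A$. For $0\le j<d$, form triangles
\[
C_j\to X_j\to C_{j+1}
\]
whose first map is a minimal left $\xc_t$-approximation. Wakamatsu's lemma and the inclusion $\xc_t\subseteq\dc^{\le0}$ give $\Hom(C_j,\xc_t[1])=0$ for $0\le j\le d$. Hence also $\Hom(X_j,\xc_t[1])=0$. By induction $C_j\in\xc_t*A[j]$, so $C_d\in\xc_t$.

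Let $X$ be the basic part of $X_0\oplus\dots\oplus X_{d-1}\oplus C_d$. Then $X\in\xc_t\subseteq\dc^{\le0}$ and $\Hom(X,\xc_t[1])=0$. In particular $\Hom(X,L[i])=0$ for all simple $L$ and $i>d$, so $X$ is a $(d+1)$-term complex. It is presilting, and the triangles show that it generates $A$. So $X$ is silting. We have $\xc_t\subseteq\xc_X$ and $\yc_t\subseteq\yc_X$, and therefore the two t-structures agree. Finally, \eqref{adapted} gives $\Hom(X,\mc[i])=0$ for $0<i<d$. By Lemma \ref{hom}(2), $X=X_{(M,P)}$ with $M\in\mc$.
\end{proof}

\subsection{A tilting criterion}
For pairs coming from $d$-torsion classes, condition (2) below is \cite[Theorem 1.2]{AHJKPT}. See \cite{MM} for related results without a cluster tilting subcategory.

\begin{theorem}\label{crit}
For a $\tau_d$-rigid pair $(M,P)$ in $\mc$, the following are equivalent:
\begin{enumerate}
\item $X=X_{(M,P)}$ is silting;
\item $(M,P)$ is a $\tau_d$-tilting pair;
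\item $|M|+|P|=|A|$, and there is an exact sequence $A\to M^0\to\dots\to M^d\to0$ with $M^j\in\add M$ whose first map is a left $(\add M)$-approximation.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=\tr_M$ and $B=A/\Ann M$.

(1) \emph{implies} (2): The number of summands is given by (S1). The trace of $M$ in $DA$ is spanned by the functions $a\mapsto\lambda(ma)$ with $\lambda\in DM$ and $m\in M$, so $t(DA)=DB$. By Theorem \ref{silt} we get $DB\in\xc_X$, and therefore
\[
DH^{-i}(X\otimes_AB)\cong\Hom(X,DB[i])=0\qquad\text{for }i>0.
\]
Thus $X\otimes_AB$ is a projective resolution of $M$ over $B$, of length at most $d$. It generates $K^b(\proj B)$, since $X$ generates $K^b(\proj A)$. Moreover $\Ext^i_B(M,M)\cong\Hom(X,M[i])=0$ for $i>0$. So $M$ is $d$-tilting over $B$.

(2) \emph{implies} (3): Compose $A\to B$ with the $(\add M)$-coresolution of $B$. The first map is an approximation because $\Ext_B^{>0}(M,M)=0$.

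(3) \emph{implies} (1): Let $N\in\mc$. As $\Ext^i_A(M,N)=0$ for $0<i<d$, dimension shifting shows that
\[
0\to\Hom_A(M^d,N)\to\dots\to\Hom_A(M^0,N)\to\Hom_A(A,N)=N
\]
is exact. By the approximation property, the last map has image $tN$. We thus have a quasi-isomorphism $\Hom_A(M^\bullet,N)\to tN$, natural in $N\in\mc$.

By taking right $(\add M)$-approximations of successive kernels, construct a complex $\cdots\to M_1\to M_0\to N$ with $M_i\in\add M$ such that $\Hom_A(M,M_\bullet)$ is a resolution of $\Hom_A(M,N)$. Consider the commutative square
\[
\begin{array}{ccc}
\operatorname{Tot}\Hom_A(M^\bullet,M_\bullet)&\longrightarrow&\Hom_A(M^\bullet,N)\\
\big\downarrow&&\big\downarrow\\
M_\bullet=tM_\bullet&\longrightarrow&tN.
\end{array}
\]
The top map and both vertical maps are quasi-isomorphisms. Hence $M_\bullet$ is a resolution of $tN$.

Since $\Hom(X,M[i])=0$ for $i\ne0$ and $X$ is perfect, we obtain
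\begin{equation}\label{van}
\Hom(X,tN[i])\cong H^i\Hom_A(M,M_\bullet)=0\qquad\text{for }i\ne0.
\end{equation}
Also, $\Hom(X,tN)\to\Hom(X,N)$ is bijective. The long exact sequence and Lemma \ref{hom}(1) now give $\Ext^i_A(M,N/tN)=0$ for $0\le i<d$. For $N'\in\mc$, dimension shifting along the $(\add M)$-resolution of $tN'$ yields $\Ext^i_A(tN',N/tN)=0$ for $0\le i<d$. So $t$ is a finitely generated $d$-torsion radical.

Let $X'$ be the silting complex corresponding to $t$ by Theorem \ref{silt}. We have $X\in\dc^{\le-d}*M\subseteq\xc_t$. By \eqref{aisle} and \eqref{van}, we also have $\Hom(X,\xc_t[1])=0$. Hence $X\in\add X'$ by (S2). Since $|X|=|A|=|X'|$, the complex $X$ is silting.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
The bijections follow from Lemma \ref{hom} and Theorems \ref{silt} and \ref{crit}. Let $(M,P)$ be $\tau_d$-tilting and put $X=X_{(M,P)}$. Given $N$ as in (M1) or $Q$ as in (M2), let $C=X_{(N,0)}$ or $C=Q[d]$. Lemma \ref{hom} gives $\Hom(X,C[i])=0=\Hom(C,X[i])$ for $i>0$. So $C\in\add X$ by (S2), which proves maximality.
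\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first claim is Proposition \ref{classes}. Let $\uc=t\mc$ be a functorially finite $d$-torsion class, with associated complex $X=X_{(M,P)}$. Then $M=tM\in\uc$. For $U\in\uc$ and $Q\in\proj A$, the complex $C=X_{(U,Q)}$ lies in $\xc_t$. By (S2) and \eqref{aisle}, it lies in $\add X$ if and only if $\Hom(C,\uc[i])=0$ for all $i>0$. By Lemma \ref{hom}(1), this means
\[
\Hom_A(\uc,\tau_dU)=0=\Hom_A(Q,\uc).
\]
The first equality holds if and only if $\Ext_A^d(U,\uc)=0$ \cite[Theorem 5.1]{AHJKPT}. Hence $(M,P)=\phi_d(\uc)$. With Theorem \ref{A}, this proves that (1) and (2) are equivalent. They imply (3), because $\Fac M\cap\mc=\uc$.

Assume (3) and let $N\in\mc$. The module $\tr_MN$ is the cokernel of a map $Q\to M'$ with $Q$ projective and $M'\in\add M$. The target $N'$ of its minimal left $\mc$-approximation is a term of the minimal $d$-cokernel of $Q\to M'$. So $N'\in\Fac M$. The inclusion $\tr_MN\to N$ factors through a map $N'\to N$, whose image lies in $\tr_MN$. Thus $\tr_MN$ is a summand of $N'$, and (2) holds.
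\end{proof}

\begin{example}
Let $d\ge2$, and suppose that the basic algebra $A$ has a simple injective module $L$ that is not projective. Write $A=P\oplus Q$, where $P$ is the projective cover of $L$. Then $\Hom_A(P,Q)=0$, so $Q\oplus P[d]$ is silting and $(Q,P)$ is $\tau_d$-tilting. The module $\tr_QP=\rad P$ is not in $\mc$, since $L\in\mc$ and $\Ext^1_A(L,\rad P)\neq0$. Hence $(Q,P)$ is not in the image of $\phi_d$. In particular, for $d\geq2$, Theorem \ref{A} properly extends $\phi_d$ whenever $A$ is given by an acyclic quiver with at least one arrow. This accounts for the missing pair in \cite[Example 5.11]{AHJKPT}.
\end{example}

\section{A maximal $\tau_d$-rigid pair with $|A|$ summands that is not silting}\label{s5}

We now work over $\CC$. A basic algebra $\Lambda$ of finite global dimension is \emph{fractionally Calabi--Yau} if $\nu^p\cong[q]$ on $D^b(\Lambda)=D^b(\md\Lambda)$ for some integers $p\ge1$ and $q$. This class contains the path algebras of Dynkin quivers, and it is closed under derived equivalence and tensor products; see \cite{HI}. We put $\nu_d=\nu[-d]$. The symbols $\dc^{\le i}$ and $\dc^{\ge i}$ refer to the algebra at hand.

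In exceptional sequences and in semiorthogonal decompositions $\langle\ac,\bc\rangle$, there are no morphisms of any degree from right to left. We use the following standard facts.
\begin{itemize}
\item An exceptional sequence in $D^b(\Lambda)$ has length at most $|\Lambda|$ and generates an admissible subcategory.
\item By mutating the other members, any subsequence of a full exceptional sequence can be made an initial segment of a full one.
\item The sum of suitable shifts of the members of an exceptional sequence is a silting object in the subcategory they generate \cite{AI}.
\end{itemize}
External tensor products are written by juxtaposition. Both $\RHom$ and $\nu$ are computed factorwise on them.

\subsection{Phantoms over fractionally Calabi--Yau algebras}
Let $V$ be the blow-up of $\PP^2$ in ten general points $z_1,\dots,z_{10}$, with exceptional curves $\Gamma_i$. By \cite[Theorem 1.1]{Kr}, $D^b(\coh V)$ has an exceptional sequence of $13$ line bundles that is not full. On the other hand, Orlov's blow-up formula \cite{O} gives a full strong exceptional sequence
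\begin{equation}\label{orlov}
\oc_V,\ \oc_V(1),\ \oc_V(2),\ \oc_{\Gamma_1},\dots,\oc_{\Gamma_{10}},
\end{equation}
where $\oc_V(a)$ is pulled back from $\PP^2$ and $\Hom(\oc_V(a),\oc_{\Gamma_i})=\Hom_{\PP^2}(\oc(a),\oc_{z_i})$. Twisting \eqref{orlov} shows that every line bundle on $V$ belongs to a full exceptional sequence.

\begin{lemma}\label{GL}
There are a fractionally Calabi--Yau algebra $C$ and a non-full exceptional sequence $(E_1,\dots,E_m)$ in $D^b(C)$ with $m=|C|$, such that each $E_i$ belongs to a full exceptional sequence.
\end{lemma}

\begin{proof}
Choose two lines through each $z_i$, with no three of the twenty lines concurrent. Define linear forms on $\PP^{16}$ as follows. Let $\ell_1,\dots,\ell_{14}$ be the coordinates cutting out a plane $\PP^2$, and let $\ell_{15},\dots,\ell_{34}$ be general forms restricting to equations of the twenty lines. Any $17$ of these forms are linearly independent. Consider
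\[
R=\CC[T_0,\dots,T_{16},X_1,\dots,X_{34}]/(X_i^2-\ell_i(T)),
\]
graded by $\langle\vec c,\vec x_1,\dots,\vec x_{34}\rangle/(2\vec x_i-\vec c)$ with $\deg T_j=\vec c$ and $\deg X_i=\vec x_i$. Let $\coh\mathbb X$ be the category of finitely generated graded $R$-modules modulo those of finite length. By \cite{HIMO}, $D^b(\coh\mathbb X)$ is generated by the objects $\oc(\vec x)$ and has Serre functor $(\vec\omega)[16]$, where $\vec\omega=17\vec c-\sum\vec x_i$. Note that $2\vec\omega=0$.

We use the squid tilting object, compare \cite{IL}, and include the verification. For $I\subseteq\{1,\dots,34\}$, let $\oc_I$ be the sheaf given by $R/(X_i\mid i\in I)$. Let $L_I\subseteq\PP^{16}$ be the zero set of the $\ell_i$ with $i\in I$, and put $\vec x_I=\sum_{i\in I}\vec x_i$. The Koszul complex resolves $\oc_I$ by the $\oc(-\vec x_K)$ with $K\subseteq I$.

Taking degrees in $\ZZ\vec c$ is an exact functor $\pi_*\colon\coh\mathbb X\to\coh\PP^{16}$, and $\RHom(\oc,-)=\mathrm R\Gamma\circ\pi_*$. The sheaf $\pi_*(\oc_J(\vec x_K))$ is $\oc_{L_J}\cdot\prod_{k\in K}X_k$ if $K\cap J=\emptyset$, and is zero otherwise. So $\pi_*\mathrm R\mathcal Hom(\oc_I,\oc_J)$ is the Koszul complex on $|I\setminus J|$ copies of the identity of $\oc_{L_J}$. Therefore
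\begin{equation}\label{squid}
\RHom(\oc_I(a\vec c),\oc_J(b\vec c))=\begin{cases}\mathrm R\Gamma(L_J,\oc(b-a))&\text{if }I\subseteq J,\\0&\text{otherwise.}\end{cases}
\end{equation}
Consequently the $\oc_I(a\vec c)$ with $|I|\le a\le16$, ordered first by $|I|$ and then by $a$, form a strong exceptional sequence.

This sequence is full. Indeed, by the Koszul complex of coordinates on $L_I$, its thick closure contains $\oc_I(a\vec c)$ for all $a\in\ZZ$; note that $\oc_I=0$ for $|I|>16$. By induction on $|I|$, the thick closure then contains all $\oc(a\vec c-\vec x_I)$, that is, all $\oc(\vec x)$. The endomorphism algebra $C$ of the sequence thus satisfies $D^b(C)\simeq D^b(\coh\mathbb X)$ and is fractionally Calabi--Yau.

Let $I_0=\{1,\dots,14\}$, and let $J_i$ be obtained from $I_0$ by adding the indices of the two lines through $z_i$. By \eqref{squid}, the subsequence
\[
\oc_{I_0}(14\vec c),\ \oc_{I_0}(15\vec c),\ \oc_{I_0}(16\vec c),\ \oc_{J_1}(16\vec c),\dots,\oc_{J_{10}}(16\vec c)
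\]
has the same endomorphism algebra as \eqref{orlov}. It therefore generates a copy of $D^b(\coh V)$. Make it an initial segment of a full exceptional sequence, and then replace this segment by Krah's sequence. The result has the required properties.
\end{proof}

\begin{lemma}\label{stab}
There is a fractionally Calabi--Yau algebra $\Lambda_0$ with a semiorthogonal decomposition $D^b(\Lambda_0)=\langle\ac,\pc,\bc\rangle$ such that $\pc\ne0$, $K_0(\pc)=0$, and each of $\ac$, $\bc$, $\langle\ac,\pc\rangle$ and $\langle\pc,\bc\rangle$ is generated by an exceptional sequence.
\end{lemma}

\begin{proof}
Take $C$ and $E_i$ from Lemma \ref{GL}, and write
\[
D^b(C)=\langle\pc_0,E_1,\dots,E_m\rangle=\langle\nu E_1,\dots,\nu E_m,\pc_0\rangle.
\]
Then $\pc_0\ne0$. The group $K_0(\pc_0)$ is a summand of $\ZZ^m$ of rank zero, so it vanishes. Let $\Lambda_0=C\otimes\CC\mathbb A_{m+1}$, with $\mathbb A_{m+1}$ linearly oriented. Number the projectives $p_0,\dots,p_m$ of the second factor so that $\Hom(p_i,p_j)=\CC$ for $i\le j$. Put
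\[
\ac=\langle(\nu E_1)p_0,\dots,(\nu E_m)p_0\rangle,\qquad\pc=\pc_0\,p_0,\qquad\bc=\langle D^b(C)p_1,\dots,D^b(C)p_m\rangle.
\]
Only the claim about $\langle\pc,\bc\rangle$ needs proof.

Each $E_i$ belongs to a full exceptional sequence. So $\bc$ has a full exceptional sequence with subsequence $(E_1p_1,\dots,E_mp_m)$, and we may take this to be an initial segment. It thus suffices to find a full exceptional sequence in $\mathcal G=\langle\pc,E_1p_1,\dots,E_mp_m\rangle$. Restriction to the vertex $0$ sends $Zp_i$ to $Z$. It induces isomorphisms $\RHom(Zp_i,Z'p_j)\to\RHom(Z,Z')$ for $i\le j$. For $i>j$, both sides vanish on the given components of $\mathcal G$. Hence restriction is an equivalence $\mathcal G\to D^b(C)$, and the claim follows.
\end{proof}

\subsection{Cluster tilting in the derived category}
The next lemma is a silting variant of \cite[Theorem 1.23]{I}.

\begin{lemma}\label{orbit}
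Let $\Lambda$ have finite global dimension, and let $S\in D^b(\Lambda)$ be silting with $\Hom(S,\nu_d^{-1}S[i])=0$ for $i\ge0$. Then
\begin{equation}\label{degrees}
\Hom(\nu_d^{-k}S,\nu_d^{-l}S[i])=0\qquad\text{if $k\le l$ and $i>0$, or if $k>l$ and $i<d$.}
\end{equation}
Moreover, $\uc_S=\add\{\nu_d^kS\mid k\in\ZZ\}$ is a locally bounded $d$-cluster tilting subcategory of $D^b(\Lambda)$.
\end{lemma}

\begin{proof}
By (S1), we have $\nu_d^{-1}\xc_S\subseteq\xc_S[1]$, and hence $\nu_d\yc_S\subseteq\yc_S[-1]$. This gives the first case of \eqref{degrees}, and Serre duality gives the second. It also shows that $\Hom(\nu_d^kS,Z)=0=\Hom(Z,\nu_d^kS)$ for any fixed $Z$ and $|k|\gg0$. So $\uc_S$ is locally bounded and functorially finite.

Let $Z$ be indecomposable with $\Hom(\uc_S,Z[i])=0$ for $0<i<d$. After applying a power of $\nu_d$, we may assume $Z\in\xc_S$ and $\nu_dZ\notin\xc_S$. The truncation triangle $Z'\to\nu_dZ\to Z''$ has $0\neq Z''\in\yc_S[1-d]$. It splits, because
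\[
D\Hom(Z'',Z'[1])\cong\Hom(Z',\nu_d(Z''[d-1]))=0.
\]
Thus $\nu_dZ\in\yc_S[1-d]$. By Serre duality, this means $\Hom(Z,S[i])=0$ for $i>0$. So $Z\in\add S$ by (S2). The other orthogonality condition follows by Serre duality, as $\nu_d\uc_S=\uc_S$.
\end{proof}

\begin{proposition}\label{window}
For every sufficiently large $d$ there are a fractionally Calabi--Yau algebra $\Lambda$ and objects $S,Y\in D^b(\Lambda)$ such that:
\begin{enumerate}
\item $S$ is as in Lemma \ref{orbit} and is the sum of an exceptional sequence;
\item $Y\in\uc_S$ is basic and presilting with $|Y|=|\Lambda|$, but is not silting;
\item $Y\in\dc^{\le0}$ and $\nu_dY\in\dc^{\ge0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over a tensor product of three algebras, described in turn.

\emph{The first factor.} Take $\Lambda_0$ from Lemma \ref{stab}. Let $G_\ac$, $G_\bc$, $G_{\ac\pc}$, $G_{\pc\bc}$ be silting objects of the four subcategories there, each the sum of an exceptional sequence. Put
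\[
W_1=\nu G_{\pc\bc}[-2c],\quad W_2=\nu G_\bc[-c],\quad W_3=G_\ac[c],\quad W_4=G_{\ac\pc}[2c],
\]
and $S'=W_1\oplus W_3$, $S''=W_2\oplus W_4$. By Serre duality, $\RHom(W_3,W_1)$, $\RHom(W_4,W_2)$ and $\RHom(W_3,W_2)$ vanish. Fix $c$ so large that $\Hom(W_i,W_j[l])=0$ for $i<j$ and $l>0$, and that $W_2\in\dc^{\ge0}$ and $W_3\in\dc^{\le0}$. Then $S'$ and $S''$ are silting in $D^b(\Lambda_0)$, and $\Hom(S',S''[l])=0$ for $l>0$.

Next fix $e$ so large that $\RHom(S'\oplus S'',\nu_e^{-1}(S'\oplus S''))$ lies in negative degrees, and that
\[
\nu_e^{-1}W_2\in\dc^{\le0},\qquad\nu_e^{-2}S'\in\dc^{\le0},\qquad\nu_eW_3\in\dc^{\ge0}.
\]
Finally, let $g\ge1$ be any integer with $\nu_e^{-1}S'\in\dc^{\ge-g}$, and put $d=e+g+1$. Every large $d$ arises in this way.

\emph{The second factor.} Let $H$ be a path algebra of type $\mathbb D_4$. Then $H$, $\nu_1^{-1}H$ and $\nu_1^{-2}H$ are modules, and $\nu_1^{-3}H\cong H[1]$. Put $h_k=(\nu_1^{-k}H)^{\otimes g}=\nu_g^{-k}(H^{\otimes g})$. These are tilting objects of $D^b(H^{\otimes g})$. The complex $\RHom(h_k,h_l)$ is concentrated in degree $0$ if $0\le l-k\le2$, and in degree $g$ if $-3\le l-k\le-1$.

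\emph{The third factor.} Let $0\to s_1\to s_2\to s_3\to0$ be the almost split sequence of $\CC\mathbb A_2$, and extend the indices by $s_{i+3}=s_i[1]$. Then $\nu_1^{-1}s_i=s_{i+2}$. The complex $\RHom(s_i,s_j)$ is $\CC[q]$ if $j-i\in\{3q,3q+1\}$, and is zero if $j-i\equiv2\pmod3$.

\emph{The construction.} In $D^b(\Lambda_0\otimes H^{\otimes g}\otimes\CC\mathbb A_2)$ we have $\nu_d^{-1}(Wh_ks_i)=(\nu_e^{-1}W)h_{k+1}s_{i+2}$. The object
\[
\Theta=\Lambda_0h_0s_1\oplus\Lambda_0h_2s_2
\]
is tilting. Set $\Lambda=\End\Theta$ and identify the derived categories. Then $\Lambda$ is fractionally Calabi--Yau, and $|\Lambda|=2\cdot4^g|\Lambda_0|$. Define
\begin{gather*}
S=S'h_0s_1\oplus S''h_0s_2,\qquad Y=Y_0\oplus Y_1\oplus Y_2,\\
Y_0=W_3h_0s_1,\qquad Y_1=\nu_d^{-1}(W_2h_0s_2),\qquad Y_2=\nu_d^{-2}(S'h_0s_1).
\end{gather*}
The object $S$ is silting by the choice of $c$, and it is the sum of an exceptional sequence. The complex $\RHom(h_0s_i,h_1s_j)$ lies in non-positive degrees for $i\in\{1,2\}$ and $j\in\{3,4\}$. So (1) holds by the choice of $e$.

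For (2), note that $Y_1=(\nu_e^{-1}W_2)h_1s_4$ with $\nu_e^{-1}W_2\in\bc$, and $Y_2=(\nu_e^{-2}S')h_2s_5$. We have $\RHom(Y_1,Y_0)=0$ since $\RHom(\bc,\ac)=0$. We have $\RHom(Y_2,Y_0\oplus Y_1)=0$ since $\RHom(s_5,s_1\oplus s_4)=0$. Together with \eqref{degrees}, this shows that $Y$ is basic and presilting. As $K_0(\pc)=0$, we get
\[
|Y|=4^g\bigl(|G_\ac|+|G_\bc|+|\Lambda_0|\bigr)=|\Lambda|.
\]
Since $\pc\neq0$, the admissible subcategory generated by $\ac$ and $\bc$ is proper. So there is $Z\ne0$ with $\RHom(\ac,Z)=0=\RHom(\bc,Z)$. Then $\RHom(Y,Zh_0s_1)=0$, and $Y$ is not silting.

For (3), observe that $\RHom(\Theta,Wh_ks_i)=W\otimes\RHom(h_0s_1\oplus h_2s_2,h_ks_i)$. The table lists the degrees in which the second tensor factor has cohomology.
\[
\begin{array}{c|cccccc}
&Y_0&Y_1&Y_2&\nu_dY_0&\nu_dY_1&\nu_dY_2\\\hline
W&W_3&\nu_e^{-1}W_2&\nu_e^{-2}S'&\nu_eW_3&W_2&\nu_e^{-1}S'\\
(k,i)&(0,1)&(1,4)&(2,5)&(-1,-1)&(0,2)&(1,3)\\
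\text{degrees}&0&-1&-1&g+1&0,\ g&g
\end{array}
\]
Now (3) follows from the choices of $c$, $e$ and $g$.
\end{proof}

\subsection{From the derived category to modules}
Fix $\Lambda$, $S$ and $Y$ as in Proposition \ref{window}. Grade the trivial extension $T=\Lambda\oplus D\Lambda$ by placing $D\Lambda$ in degree $1$. Let $P_i$ be the free graded module of rank one generated in degree $i$. It lives in degrees $i$ and $i+1$, with socle in degree $i+1$.

Happel's equivalence $D^b(\Lambda)\simeq\underline{\md}^{\ZZ}T$ \cite{Ha} extends the inclusion of $\md\Lambda$ as the modules in degree $0$. Write $\widehat Z$ for the graded module without projective summands that corresponds to $Z$. The Nakayama functor $\nu_T$ lowers degrees by one and corresponds to $\nu[1]$. The functor $\tau_d=\Omega^{d+1}\nu_T$ corresponds to $\nu_d$. We record three observations.
\begin{enumerate}
\item[(G1)] The support of an indecomposable graded module is an interval. Cosyzygies do not raise the top degree. Syzygies do not lower the bottom degree, and raise the top degree by at most one.
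\item[(G2)] If $Z\in\dc^{\le0}$, then $\widehat Z$ lives in degrees $\le0$. If $Z\in\dc^{\ge0}$, then $\widehat Z$ lives in degrees $\ge0$. This follows from (G1) by filtering $Z$ by its cohomology.
\item[(G3)] Let $N$ live in degrees $\le0$ and $N'$ in degrees $\ge0$. The projective cover of $N'$ has its socle in positive degrees, so it receives no non-zero map from $N$. Hence $\Hom(N,N')=\underline{\Hom}(N,N')$, and $\Hom(N,\Omega^jN')=0$ for $j\ge1$.
\end{enumerate}

Let $A$ be the $r$-fold trivial extension of $\Lambda$. It is self-injective, $|A|=r|\Lambda|$, and its modules are the $\ZZ/r$-graded $T$-modules. The forgetful functor $F\colon\md^\ZZ T\to\md A$ is exact, preserves indecomposables and commutes with $\tau_d$. It satisfies $\Hom_A(FN,FN')=\bigoplus_{j\in\ZZ}\Hom(N,N'(jr))$.

We use the following case of \cite[Theorem 2.3]{DI}. If $\uc\subseteq D^b(\Lambda)$ is a locally bounded $d$-cluster tilting subcategory with $(\nu[1])^r\uc=\uc$, then
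\[
\mc=\add\bigl(\{A\}\cup\{F\widehat Z\mid Z\in\uc\}\bigr)
\]
is $d$-cluster tilting in $\md A$ and has an additive generator.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose $\nu^p\cong[q]$ and put $u=pd-q$. Then $\nu_d^{-p}\cong[u]$, so $\uc_S[u]=\uc_S$. Moreover $u\ne0$, since $\nu_d^{-p}S\in\xc_S[1]$. As $(\nu[1])^{pu}\cong[(p+q)u]$, the theorem just quoted applies to $\uc_S$ whenever $pu$ divides $r$.

By (G2), the module $\widehat Y$ lives in degrees $[-a,0]$ for some $a\ge1$. By (G1) and (G2), $\tau_d\widehat Y$ lives in degrees $[0,d]$. Choose $r=a+b+1$ divisible by $pu$, with $b\ge d$, and put
\[
M=F(\widehat Y\oplus P_{-a}\oplus\dots\oplus P_{-1}),\qquad P=F(P_1\oplus\dots\oplus P_b).
\]
Then $M\in\mc$ and $|M|+|P|=(1+a+b)|\Lambda|=|A|$.

\emph{The pair is $\tau_d$-rigid.} Comparing supports modulo $r$ gives $\Hom_A(P,M)=0$ and $\Hom_A(M,\tau_dM)=\Hom(\widehat Y,\tau_d\widehat Y)$. By (G3), the latter is $\Hom(Y,\nu_dY)\cong D\Hom(Y,Y[d])=0$.

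\emph{The pair is maximal.} Every simple module in degrees $[-a,0]$ is a composition factor of $P_{-a}\oplus\dots\oplus P_{-1}$, so (M2) holds. Let $N\in\mc$ be indecomposable and satisfy the hypotheses of (M1). Since $\Hom_A(P,N)=0$, it lives in degrees $[-a,0]$ modulo $r$. If $N$ is projective, this forces $N\in\add M$. Otherwise $N=F\widehat Z$ with $Z\in\uc_S$ indecomposable. After shifting degrees by a multiple of $r$, we may assume that $\widehat Z$ lives in degrees $[-a,0]$.

As $\Hom_A(M,\tau_dN)=0$, the indecomposable module $\tau_d\widehat Z$ vanishes in degrees $[-a,-1]$. It cannot live in degrees below $-a$. For then so would $\Omega^{-d}\tau_d\widehat Z$, contradicting $\Hom(Z,\nu Z)\ne0$. So it lives in degrees $\ge0$. Now (G3) and the hypotheses of (M1) give
\[
\Hom(Y,\nu_dZ[-j])=0=\Hom(Z,\nu_dY[-j])\qquad\text{for }j\ge0.
\]
By Serre duality, $\Hom(Z,Y[i])=0=\Hom(Y,Z[i])$ for $i\ge d$.

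Order the indecomposable objects of $\uc_S$ first by the integer $k$ for which they are summands of $\nu_d^{-k}S$, and then by their position in the exceptional sequence $S$. They are all exceptional. By \eqref{degrees}, morphisms from a later to an earlier one occur only in degrees $\ge d$. The distinct indecomposable summands of $Y\oplus Z$ therefore form an exceptional sequence. Its length is at most $|\Lambda|=|Y|$. Hence $Z\in\add Y$ and $N\in\add M$.

\emph{The pair is not $\tau_d$-tilting.} Let $B$ be the quotient of $A$ by the idempotents in degrees $1,\dots,b$. The functor $F$ identifies $\md B$ with the graded $T$-modules in degrees $[-a,0]$, and $B_B=F(P_{-a}\oplus\dots\oplus P_{-1}\oplus\Lambda)$. The $\Lambda$-module $\Lambda$ embeds in a sum of copies of $D\Lambda\subseteq P_{-1}$. So $M$ is a faithful $B$-module, and $B=A/\Ann M$.

If $M$ were $d$-tilting over $B$, then $B$ would have a finite $(\add M)$-coresolution. Passing to $\underline{\md}^\ZZ T$, we would find $\Lambda$ in the thick closure of $Y$. This contradicts Proposition \ref{window}(2). So $M$ is not $d$-tilting over $B$, and $X_{(M,P)}$ is not silting by Theorem \ref{crit}.
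\end{proof}

\begin{remark}
We leave three questions open. The first is whether Theorem \ref{C} holds for small values such as $d=2$. The second, raised in \cite[Remark 2.12]{AHJKPT}, is whether every $\tau_d$-rigid pair with $|A|$ summands is maximal; Theorem \ref{C} shows that this cannot be proved by showing such pairs to be silting. The third is whether $|A|$ summands and the trace condition of Theorem \ref{B}(2) together imply the tilting condition.
\end{remark}

\end{document}
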